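\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}

\def\wh{\widehat}
\def\wt{\widetilde}
\def\veps{\varepsilon}
\def\lam{\lambda}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\bbA{\mathbb{A}}
\def\BB{\mathbb{B}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\DeclareMathOperator{\trc}{tr.c}
\DeclareMathOperator{\dimtrg}{dim.trg}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}

\begin{document}

\title{Noether normalization and the dimension of perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

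\begin{abstract}
Fargues and Scholze asked whether a Zariski closed subset $X$ of a perfectoid ball over an algebraically closed field $C$ has a well behaved dimension. We show that the transcendence dimension $d$ of $X$ is such a notion. It does not change when $C$ is enlarged, it satisfies Krull's height inequality, and $X$ admits a quasi-pro-\'etale map to the $d$-dimensional ball. If $C$ is spherically complete, with value group $\RR_{>0}$ and uncountable residue field, then $d$ equals the Krull dimension of $X$, the covering dimension of its Berkovich space and half of its $\ell$-cohomological dimension. Over every other $C$ this fails for some $X$. The main tool is a Noether normalization theorem for Banach algebras of countable type. We also determine all quotient fields of perfectoid Tate algebras, and prove that finiteness of the transcendence dimension is v-local on the target.
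\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recollections}\label{recsec}
An {\em analytic field} is a field complete for a non-trivial non-archimedean real valuation, and {\em t.a.} stands for topologically algebraic(ally). Let $L/K$ be an extension of analytic fields. A set $S\subset\wh{L^a}$ {\em t.a. generates} $L/K$ if $\wh{K(S)^a}=\wh{L^a}$. It is {\em t.a. independent} if no $s\in S$ lies in $\wh{K(S\setminus\{s\})^a}$. The minimal size of a finite t.a. generating set is denoted $\trc(L/K)$, with value $\infty$ if there is no such set. A generating set of this size is t.a. independent. We need three theorems of Temkin.
\begin{itemize}
\item[(T1)] A t.a. independent set has at most $\trc(L/K)$ elements \cite[Theorem~3.2.1]{topdeg}.
\item[(T2)] If $L/K$ has a countable t.a. generating set and no t.a. independent set of $d+1$ elements, then $\trc(L/K)\le d$ \cite[\S2.1]{small}.
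\item[(T3)] If $K\subseteq F\subseteq L$, then $\trc(F/K)\le\trc(L/K)$ \cite[\S2.3]{small}.
\end{itemize}
Let $\delta(L/K)$ be the sum of the transcendence degree of $\wt L/\wt K$ and the rational rank of $|L^\times|/|K^\times|$. It is additive in towers, and $\delta\le\trc$ by Abhyankar's inequality. Both symbols are applied to incomplete fields by completing them.

Banach algebras are commutative. A Banach $k$-algebra $A$ is {\em of countable type} if it has a dense $k$-subspace of countable dimension. In this case it is isomorphic as a Banach space to the space of null families on a countable set \cite[\S2.7.2]{BGR}. The {\em transcendence dimension} of $A$ is
$$\dimtrg(A/k)=\sup_{x\in\calM(A)}\trc(\calH(x)/k).$$
For a perfectoid $A$ this is Scholze's invariant of $X=\Spa(A,A^+)$, see \cite[\S21]{ECD}, and we also denote it $\dimtrg X$. (Scholze uses a modification of $\trc$, which equals $\trc$ by (T3).)

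For a perfectoid field $K$ of residue characteristic $p$, set $R_n=K\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle$ and $\BB^n=\Spa(R_n,R_n^\circ)$. In \cite[Problem~I.11.1]{FS} Fargues and Scholze ask for a well behaved dimension of Zariski closed subsets $X\subseteq\BB^n$ over an algebraically closed field $C$. The ring-theoretic dimension is of no use, since it is uncountable already for the ball \cite{Gar}. The natural candidates are $\dimtrg X$, the Krull dimension $\dim|X|$ of the spectral space, the covering dimension of the Berkovich space, and half of the \'etale cohomological dimension $\cd_\ell X$ for a prime $\ell\neq p$. Scholze bounded $\dim|X|$ and $\cd_\ell X$ from above in terms of $\dimtrg X$ \cite[\S21]{ECD}, and Krull dimension was used for moduli of extensions of vector bundles in \cite{BFH}.

Lower bounds are harder, because the Nullstellensatz fails. Gleason \cite{Gle} showed that for $n\ge 2$ the algebra $R_n$ has quotient fields other than $C$, unless $|C^\times|=\RR_{>0}$ and $\wt C$ is uncountable. He also showed that it has none if these two conditions hold and $C$ is spherically complete, and he asked for the exact conditions \cite[Question~1.5]{Gle}. Dine and Garzella \cite{DG} proved the sharp bound $\delta(L/K)\le n-1$ for the quotient fields $L$ of $R_n$.

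\subsection{Main results}
The problem of Fargues and Scholze does not prescribe what ``well behaved'' means. We ask that the candidates agree and satisfy the basic rules of dimension theory. Call an algebraically closed analytic field $C$ {\em saturated} if it is spherically complete, $|C^\times|=\RR_{>0}$ and $\wt C$ is uncountable. Every analytic field has a saturated extension. Our main result is Theorem~\ref{zariskith}. It states that $\dimtrg X$ is invariant under extensions of $C$, and that over a saturated field
$$\dimtrg X=\dim|X|=\dim\calM(\calO(X))=\tfrac12\cd_\ell X$$
for every non-empty Zariski closed $X\subseteq\BB^n$. Moreover, this dimension is additive in products, it equals $n$ only for the whole ball, and $r$ equations lower it by at most $r$. The equalities hold for all non-empty affinoid perfectoid spaces of countable type and finite transcendence dimension, see Theorem~\ref{comparth}. There are two limitations, and both are unavoidable: the hypothesis on $C$ is necessary (Corollary~\ref{nullcor}), and dimension is not additive in fibrations (Remark~\ref{fiberrem}).

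The proof rests on a Noether normalization theorem, Theorem~\ref{noetherth}. If $A$ is of countable type and $\dimtrg(A/k)\le d$, then a generic $d$-tuple of elements of $A$ t.a. generates all the fields $\calH(x)$ simultaneously. This gives a quasi-pro-\'etale map $X\to\BB^d$. Over a saturated field and for $d=\dimtrg X$, one can choose this map so that it has a section over a pro-$p$ cover of a small polydisc. The four invariants are then computed from the two polydiscs.

We obtain three further results. Theorem~\ref{quotth} shows that the quotient fields of $R_n$ are exactly the perfectoid fields $L$ of countable type with $\trc(L/K)\le n-1$, and this settles Gleason's question. Corollary~\ref{vlocalcor} shows that local finiteness of $\dimtrg$, a separate hypothesis in the descent of cohomological smoothness in \cite[\S23]{ECD}, is itself v-local on the target. Finally, the de Rham stacks of \cite{ABLRS} are built on quasi-finite dimensional rings, a condition introduced there as a strengthening of finite transcendence degree. Corollary~\ref{qfdcor} shows that for separable perfectoid $\QQ_p$-algebras it is equivalent to finiteness of $\dimtrg$.

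Several techniques come from earlier work. Measuring t.a. dependence by the distance to a subfield, and perturbing generators, are taken from \cite{topdeg} and \cite{small}. The latter also uses Baire's theorem to produce generators of a single field. Applying Baire's theorem to a space of maps is Hurewicz's method in topological dimension theory \cite{HW}. The use of $p$-power roots to obtain surjections from $R_n$ is due to Gleason \cite{Gle}.

\section{Radii and base change}

\subsection{The radius function}

\subsubsection{A criterion}
Let $K$ be a subfield of an analytic field $L$. For $t\in L$ set $r_K(t)=\inf_{c\in K^a}|t-c|$, so that $r_K(t)=0$ if and only if $t\in\wh{K^a}$. The following description avoids the algebraic closure, and therefore works in families. We denote by $\partial^i$ the divided derivatives, so $P(T+U)=\sum_i\partial^iP(T)U^i$.

\begin{lem}\label{radlem}
Let $R\subseteq K$ be a subring with fraction field $K$ and let $\veps>0$. Then $r_K(t)<\veps$ if and only if $|P(t)|<\veps^i|\partial^iP(t)|$ for some $P\in R[T]$ and $i\ge 1$.
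\end{lem}
\begin{proof}
It suffices to show that a non-constant $P$ has a root $c$ with $|t-c|<\veps$ if and only if the inequality holds for some $i$. If $P(t+u)=0$ and $|u|<\veps$, then
$$|P(t)|\le\max_{i\ge 1}|\partial^iP(t)u^i|<\max_{i\ge 1}\veps^i|\partial^iP(t)|.$$
If all roots $c_j$ satisfy $|t-c_j|\ge\veps$, then $P(t+U)=P(t)\prod_j(1+U/(t-c_j))$, and hence $\veps^i|\partial^iP(t)|\le|P(t)|$ for all $i$.
\end{proof}

\begin{cor}\label{opencor}
Let $y_1,\dots,y_m,t$ be the coordinates on the Berkovich affine space $\bbA_k^{m+1}$. The set of points $z$ with $r_{k(y(z))}(t(z))<\veps$ is open.
\end{cor}
\begin{proof}
It is the union of the sets $\{|P|<\veps^i|\partial_t^iP|\}$ over $P\in k[y,t]$ and $i\ge 1$.
\end{proof}

\subsection{Extension of the ground field}

\subsubsection{The universal compositum}
Let $K$ and $k'$ be analytic extensions of an algebraically closed analytic field $k$. The tensor norm on $K\otimes_kk'$ is multiplicative \cite[Corollaire~3.14]{Poi}, and we denote the completed fraction field by $K'$. Recall that for any subspace $V\subseteq K$ this norm restricts to the tensor norm of $V\otimes_kk'$.

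\begin{lem}\label{bclem}
For any intermediate field $k\subseteq E\subseteq K$ and $t\in K$, one has $r_{Ek'}(t)=r_E(t)$ in $K'$.
\end{lem}
\begin{proof}
Clearly $r_{Ek'}(t)\le r:=r_E(t)$, so assume that $r>0$. Then $t$ is transcendental over $E$, and by Lemma~\ref{radlem} the operator $\partial^i$ on $E[t]$ has norm at most $r^{-i}$. The same bound holds for $\partial^i\otimes 1$ on $E[t]\otimes_kk'=(E\otimes_kk')[t]$. So $r_{Ek'}(t)\ge r$ by the same lemma.
\end{proof}

\begin{theor}\label{bcth}
One has $\trc(K'/k')=\trc(K/k)$. Consequently, any Banach $k$-algebra $A$ satisfies $\dimtrg(A\wh\otimes_kk'/k')=\dimtrg(A/k)$.
\end{theor}
\begin{proof}
Replacing $K$ by $\wh{K^a}$ does not change $\wh{K'^a}$, so assume that $K$ is algebraically closed. Generators of $K/k$ are generators of $K'/k'$, which gives one inequality.

Conversely, let $d=\trc(K'/k')$ be finite. By Lemma~\ref{bclem}, a t.a. independent subset of $K$ stays t.a. independent over $k'$, so it has at most $d$ elements by (T1). Each of the $d$ generators of $K'/k'$ is the limit of a sequence of elements algebraic over $Kk'$. These sequences involve only a countable subset $S\subset K$. Hence $r_{k(S)k'}(t)=0$ for all $t\in K$, and Lemma~\ref{bclem} shows that $S$ t.a. generates $K/k$. By (T2), $\trc(K/k)\le d$.

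If $x'\in\calM(A\wh\otimes_kk')$ lies over $x\in\calM(A)$, then $\calH(x')$ is topologically generated by $\calH(x)$ and $k'$, so $\trc(\calH(x')/k')\le\trc(\calH(x)/k)$. Equality holds at the point defined by the map to $\calH(x)'$.
\end{proof}

\begin{cor}\label{vlocalcor}
Let $h\colon Y'\to Y$ be a map of small v-stacks representable in locally spatial diamonds, and let $\wt h$ be its pullback along a surjection of small v-stacks $\wt Y\to Y$. Then $\dimtrg\wt h=\dimtrg h$. Also, $h$ has locally finite $\dimtrg$ if and only if $\wt h$ does.
\end{cor}
\begin{proof}
The number $\dimtrg h$ is the supremum of $\trc(K/k)$ over all geometric points $\Spa(k,k^+)\to Y$ and all geometric points $\Spa(K,K^+)$ quasi-pro-\'etale over the fiber of $h$. In particular, $\dimtrg\wt h\le\dimtrg h$. A geometric point of $Y$ lifts to $\wt Y$ after extending $k$ to some $k'$. The base change of $\Spa(K,K^+)$ is quasi-pro-\'etale over the new fiber and has a point with residue field $K'$. So Theorem~\ref{bcth} gives the opposite inequality. For the last claim we can assume that $Y$ and $\wt Y$ are affinoid perfectoid, and apply the first claim to the quasi-compact open subspaces of $Y'$.
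\end{proof}

\subsection{Perturbations}

\subsubsection{Polydiscs of embeddings}
A t.a. independent tuple can be moved in a small polydisc. The next lemma is a form of \cite[Theorem~3.1.9]{topdeg}, extended to tame extensions as in \cite[\S3.3]{small}.

\begin{lem}\label{pertlem}
Let $k$ be a perfectoid field of characteristic $p$ and $L=\wh{k(t)^a}$, where $t=(t_1,\dots,t_d)$ is t.a. independent. Let $F\subseteq L$ be the completed perfect closure of the maximal tame extension of $\wh{k(t)}$. For $\rho\in|k^\times|$ let $B$ be the completed perfection of $L\{\rho^{-1}u_1,\dots,\rho^{-1}u_d\}$. If $\rho$ is small enough, then there is an isometric $k$-homomorphism $\phi\colon F\to B$ with $\phi(t)=t+u$.
\end{lem}
\begin{proof}
Let $r>0$ be the minimum of the radii of the $t_i$ over the fields $k(t_j:j\neq i)$. Take $\rho<r$ and set $\alpha=\rho/r$. Applying Lemma~\ref{radlem} to one variable at a time, we get $|\partial^eP(t)|\le r^{-|e|}|P(t)|$ for every polynomial $P$ over $k$ and every multi-index $e$. So the map $\phi(P(t))=P(t+u)$ satisfies
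\begin{equation}\label{perteq}
\|\phi(c)-c\|\le\alpha|c|
\end{equation}
on $k[t]$. The elements $b\in B$ with $\|b-1\|\le\alpha$ form a multiplicative group. Hence $\phi$ extends to $k(t)$, and then to $\wh{k(t)}$, keeping \eqref{perteq}.

The maximal tame extension is reached by a transfinite sequence of steps $E\subset E(w)$ of two kinds. In the first, $|w|=1$ and the reduction of the minimal polynomial of $w$ is irreducible and separable. In the second, $w^m\in E$, where $m$ is prime to $p$ and is the order of $|w|$ modulo $|E^\times|$. In both cases, apply $\phi$ to the minimal polynomial of $w$. By Hensel's lemma the result has a root $w'\in B$ with $\|w'-w\|\le\alpha|w|$, and we set $\phi(w)=w'$. The power basis of $E(w)/E$ is orthogonal, so \eqref{perteq} persists. Finally, \eqref{perteq} makes $\phi$ isometric, and $B$ is perfect with multiplicative norm. So $\phi$ extends to $F$.
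\end{proof}

\section{Noether normalization}

\subsection{Generic projections}

\subsubsection{The case of one point}
We first show that a generic polynomial change of $d$ elements of a field captures one more element. The degree of the change depends only on $d$, and this will make the argument uniform over a Berkovich spectrum.

\begin{lem}\label{keylem}
Let $L/k$ be an extension of analytic fields, and let $a,f_1,\dots,f_d\in L$ satisfy $\trc(k(a,f)/k)\le d$. Set $m=d+1$, and let $\lam_{ij}\in L$, for $1\le i\le d$ and $1\le j\le m$, satisfy $\delta(k(\lam)/k)=md$. Put
$$g_i=f_i+\sum_{j=1}^m\lam_{ij}a^j.$$
Then $a\in\wh{k(\lam,g)^a}$.
\end{lem}
\begin{proof}
Set $E=k(\lam,g)^a$ and suppose that $r_E(a)>0$. Choose $0<\rho<r_E(a)$ and give $E(a)(u_1,\dots,u_m)$ the Gauss valuation with $|u_l|=\rho$. Set $a_0=a$ and $a_l=a+u_l$. Then $|a_l-c|=|a-c|$ for all $c\in E$. Since $E$ is algebraically closed, $a\mapsto a_l$ defines an isometric $E$-isomorphism $\sigma_l\colon E(a)\to E(a_l)$.

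The polynomials $Q_i(T)=g_i-\sum_j\lam_{ij}T^j$ lie in $E[T]$ and satisfy $Q_i(a)=f_i$. Therefore
$$F_l:=k\bigl(a_l,Q_1(a_l),\dots,Q_d(a_l)\bigr)=\sigma_l\bigl(k(a,f)\bigr),$$
and $\trc(F_l/k)\le d$. So the compositum $F$ of $F_0,\dots,F_m$ satisfies $\trc(F/k)\le(m+1)d$.

On the other hand, $F$ contains the $m+1$ distinct elements $a_l$ and the values of the $Q_i$ at them. By Lagrange interpolation it contains the coefficients of the $Q_i$. Thus $k(\lam,u)\subseteq F$, and
$$md+m=\delta(k(\lam,u)/k)\le\delta(F/k)\le\trc(F/k)\le md+d.$$
This contradicts $m=d+1$.
\end{proof}

\subsection{The normalization theorem}

\subsubsection{Specialization}
To return from generic coefficients to coefficients in $k$, we assume that $k$ is not locally compact. This means that $\wt k$ is infinite or $|k^\times|$ is dense, and it holds for all perfectoid fields. In this case the Gauss norm of a polynomial is its supremum on $(k^\circ)^N$. Indeed, by induction we can take $N=1$. Then we evaluate either in a residue class without roots, or at an element whose absolute value is close to $1$ and differs from those of the roots. Applying this to products of polynomials, we see that the Gauss point of $\calM(k\{\lam_1,\dots,\lam_N\})$ lies in the closure of $(k^\circ)^N$.

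\begin{theor}\label{noetherth}
Let $k$ be an analytic field which is not locally compact, and let $A$ be a Banach $k$-algebra of countable type with $\dimtrg(A/k)\le d<\infty$. Then there is a dense $G_\delta$ set of tuples $f\in A^d$ such that $f(x)$ t.a. generates $\calH(x)/k$ for every $x\in\calM(A)$.
\end{theor}
\begin{proof}
For $a\in A$ and $\veps>0$ set
$$G(a,\veps)=\{f\in A^d:\ r_{k(f(x))}(a(x))<\veps\ \text{ for all }x\in\calM(A)\}.$$
The map $A^d\times\calM(A)\to\bbA_k^{d+1}$ given by evaluating $(f,a)$ is continuous, and $\calM(A)$ is compact. So $G(a,\veps)$ is open by Corollary~\ref{opencor}.

Let us prove that it is dense. Fix $f\in A^d$ and $\pi\in k^\times$. Set $m=d+1$, consider the Tate algebra $A\{\lam\}$ in $md$ variables $\lam_{ij}$, and put
$$g_i=f_i+\pi\sum_{j=1}^m\lam_{ij}a^j\in A\{\lam\}.$$
By Corollary~\ref{opencor}, the set
$$Z=\{z\in\calM(A\{\lam\}):\ r_{k(\lam(z),g(z))}(a(z))\ge\veps\}$$
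is compact. Suppose that $z$ lies over the Gauss point of $\calM(k\{\lam\})$, and let $x$ be its image in $\calM(A)$. By (T3) we have $\trc(k(a(x),f(x))/k)\le d$. So Lemma~\ref{keylem} applies in $\calH(z)$ with the coefficients $\pi\lam_{ij}(z)$, and shows that $z\notin Z$.

Thus the image of $Z$ in $\calM(k\{\lam\})$ is a closed set which misses the Gauss point. It then misses some $c\in(k^\circ)^{md}$. The fiber over $c$ is $\calM(A)$, so substituting $\lam=c$ in $g$ gives an element of $G(a,\veps)$. Its distance from $f$ is at most $|\pi|\max_j\|a^j\|$, which can be made arbitrarily small.

Let $S\subset A$ be a countable set spanning a dense subspace. By Baire's theorem the intersection of the sets $G(a,1/n)$, for $a\in S$ and $n\ge 1$, is dense. If $f$ lies in it, then for every $x$ the field $\wh{k(f(x))^a}$ contains all $a(x)$ with $a\in S$. Hence it contains $\calH(x)$.
\end{proof}

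\subsection{Quasi-pro-\'etale maps}

\subsubsection{Geometric fibers}
From now on all fields have residue characteristic $p>0$. We use the criterion \cite[Proposition~13.6]{ECD}: a separated map of spatial diamonds is quasi-pro-\'etale if its fibers over all geometric points $\Spa(C,C^\circ)$ are pro-\'etale.

\begin{lem}\label{qpelem}
Let $R\to A$ be a homomorphism of Banach $k$-algebras. Assume that $\calH(x)\subseteq\wh{\calH(y)^a}$ for every $x\in\calM(A)$ with image $y\in\calM(R)$. Then the fibers of $\calM(A)\to\calM(R)$ are profinite, and $\Spd(A,A^+)\to\Spd(R,R^+)$ is quasi-pro-\'etale for any compatible rings of integral elements.
\end{lem}
\begin{proof}
The fiber over $\Spa(C,C^\circ)$ is $\Spd(B,B^+)$, where $B$ is the uniform completion of $A\wh\otimes_RC$. Every point of $S=\calM(B)$ has residue field $C$. So each $b\in B$ defines a function $S\to C$, which is continuous because $|b-c|$ is continuous for all $c\in C$. These functions separate points, hence $S$ is profinite. By uniformity and the non-archimedean Stone--Weierstrass theorem, $B$ is the algebra of all continuous functions $S\to C$. The ring $B^+$ contains $C^\circ$, $B^{\circ\circ}$ and the idempotents, so $B^+=B^\circ$. Thus the fiber is $\underline S\times\Spa(C,C^\circ)$, which is pro-\'etale. Finally, for $C=\wh{\calH(y)^a}$ the Berkovich fiber over $y$ is the quotient of $S$ by the profinite Galois group of $\calH(y)$, so it is profinite too.
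\end{proof}

\subsubsection{Tilting}\label{tiltsec}
Tilting preserves adic and Berkovich spectra and \'etale sites. Zariski closed subsets of an affinoid perfectoid space correspond to its perfectoid quotient rings, and surjectivity of a map of perfectoid Tate rings is equivalent to surjectivity of its tilt, see \cite[Theorem~7.4 and Remark~7.5]{BS} and \cite[\S5]{ECD}. Over a perfectoid field, $A$ is of countable type if and only if $A^\circ/\varpi$ is almost countably generated, so this property is preserved as well.

If $\Omega$ is an algebraically closed analytic field of mixed characteristic, then $E\mapsto E^\flat$ is a bijection from its algebraically closed analytic subfields onto those of $\Omega^\flat$ which contain $p^\flat$. Moreover, $s\in E^\flat$ if and only if $s^\sharp\in E$. Hence tilting preserves $\trc$ for extensions of perfectoid fields. It also preserves saturation, since spherical completeness means the absence of proper immediate extensions. We will use these facts to reduce statements to characteristic $p$.

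\begin{cor}\label{normcor}
Let $X=\Spa(A,A^+)$ be an affinoid perfectoid space of countable type over a perfectoid field. Then $\dimtrg X\le d$ if and only if there is a quasi-pro-\'etale map $X\to\BB^d$ over this field.
\end{cor}
\begin{proof}
Quasi-pro-\'etale maps induce t.a. extensions of residue fields, which gives one direction. For the other, tilt and take $f$ as in Theorem~\ref{noetherth}. After rescaling, the $f_i$ are topologically nilpotent. Since $A$ is perfect, they define a map to $\BB^d$, and Lemma~\ref{qpelem} applies.
\end{proof}

\begin{cor}\label{qfdcor}
Let $A$ be a separable perfectoid $\QQ_p$-algebra with $\dimtrg(A/\QQ_p)\le d$. Then $\Spd(A,A^\circ)$ is quasi-pro-\'etale over the affine space of dimension $d+2$ over $\QQ_p$. So a separable perfectoid $\QQ_p$-algebra is quasi-finite dimensional in the sense of \cite{ABLRS} if and only if its transcendence dimension is finite.
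\end{cor}
\begin{proof}
Choose a pseudo-uniformizer $\varpi\in A^\flat$. Then $A^\flat$ is a Banach algebra of countable type over the completed perfection $k$ of $\FF_p((\varpi))$. If $s_1,\dots,s_d$ t.a. generate $\Omega=\wh{\calH(x)^a}$ over $\QQ_p$, then $p^\flat,s_1^\flat,\dots,s_d^\flat$ t.a. generate $\Omega^\flat$ over $k$, by \S\ref{tiltsec}. So Theorem~\ref{noetherth} provides power-bounded $f_0,\dots,f_d\in A^\flat$ which t.a. generate all residue fields of $A^\flat$ over $k$. By \S\ref{tiltsec} again, $\varpi^\sharp,f_0^\sharp,\dots,f_d^\sharp$ t.a. generate all residue fields of $A$ over $\QQ_p$. Now apply Lemma~\ref{qpelem}.
\end{proof}

\section{Dimension of perfectoid spaces}
In this section $C$ is algebraically closed, and all spaces are over $\Spa(C,C^\circ)$. An analytic field is called {\em separable} if it has a countable dense subset.

\subsection{Sections over a polydisc}

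\subsubsection{Saturated fields}
Saturation is used only through the following lemma.

\begin{lem}\label{satlem}
Let $C$ be saturated and let $C_0\subset C$ be a separable algebraically closed analytic subfield. Then any analytic field $L=\wh{C_0(t_1,\dots,t_d)^a}$ embeds in $C$ over $C_0$.
\end{lem}
\begin{proof}
The fields $\wh{C_0(t_1,\dots,t_i)^a}$ are separable, so by induction we can take $d=1$. We must realize a given point of $\bbA^1_{C_0}$ by an element of $C$. Type 1 is trivial. For type 2 we use that $\wt C_0$ is countable, so that $\wt C\neq\wt C_0$. For type 3 we use that $|C^\times|=\RR_{>0}$. A point of type 4 is the intersection of nested discs, and any common $C$-point of these discs realizes it.
\end{proof}

\subsubsection{The section theorem}
We now bound $X$ from below by a polydisc.

\begin{theor}\label{sectionth}
Let $C$ be saturated, and let $X=\Spa(A,A^+)$ be a non-empty affinoid perfectoid space of countable type with $d=\dimtrg X<\infty$. Then there exist a closed perfectoid polydisc $D\subseteq\BB^d$ of positive radius, a torsor $\pi\colon\wt D\to D$ under a pro-$p$ group, and quasi-pro-\'etale maps
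$$\wt D\xrightarrow{\ s\ }X\xrightarrow{\ f\ }\BB^d$$
with $f\circ s=\pi$. On Berkovich spaces, $s$ and $f$ have profinite fibers.
\end{theor}
\begin{proof}
We can assume that $C$ has characteristic $p$. Choose a countable topological basis $(e_i)$ of $A$. Choose a separable algebraically closed analytic subfield $C_0\subset C$ containing the coordinates of $1$ and of all products $e_ie_j$. The closed $C_0$-span $A_0$ of the $e_i$ is a Banach algebra of countable type, and $A=A_0\wh\otimes_{C_0}C$. By Theorem~\ref{bcth}, $\dimtrg(A_0/C_0)=d$.

Apply Theorem~\ref{noetherth} to get a tuple $f\in A_0^d$, and rescale it to be topologically nilpotent. It also t.a. generates the residue fields of $A$ over $C$, so it defines a map $X\to\BB^d$ to which Lemma~\ref{qpelem} applies.

Choose $x\in\calM(A_0)$ with $\trc(\calH(x)/C_0)=d$. The tuple $t=f(x)$ t.a. generates $L=\wh{\calH(x)^a}$, hence it is t.a. independent. Embed $L$ in $C$ over $C_0$ by Lemma~\ref{satlem}. Take $F$, $\rho<1$ and $\phi$ as in Lemma~\ref{pertlem} with $k=C_0$. Let $D\subset\BB^d$ be the polydisc of radius $\rho$ centered at $t\in(C^\circ)^d$, with coordinates $T=t+u$. Composing $\phi$ with the extension of scalars from $L$ to $C$, we get a $C_0$-homomorphism $F\to\calO(D)$ which sends $t$ to $T$. Set
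$$\wt D=D\times_{\Spa(F,F^\circ)}\Spa(L,L^\circ).$$
We have $L=\wh{F^a}$, and the absolute Galois group of $F$ is a wild inertia group. So $\wt D\to D$ is a torsor under a pro-$p$ group. In particular, $\wt D$ is a limit of finite \'etale covers of $D$. Hence it is affinoid perfectoid and $\calO^+(\wt D)=\calO(\wt D)^\circ$.

The second projection gives a $C_0$-homomorphism $A_0\to L\to\calO(\wt D)$ which sends $f$ to $T$. Extend it $C$-linearly to $A$. This defines $s$, and $f\circ s=\pi$. The residue fields of $\wt D$ are t.a. generated over $C$ by $T$, so Lemma~\ref{qpelem} applies to $s$ as well.
\end{proof}

\subsection{The comparison theorem}

\subsubsection{Light maps}\label{lightsec}
We recall a classical fact. If $h\colon Y\to Z$ is a map of compact Hausdorff spaces with profinite fibers, then the covering dimensions satisfy $\dim Y\le\dim Z$. Indeed, fix an open cover of $Y$. Each $z\in Z$ has a neighborhood whose preimage is a finite disjoint union of open sets subordinate to the cover. Refine these neighborhoods to a finite cover of multiplicity at most $\dim Z+1$, pull it back, and split each preimage into its pieces.

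\begin{theor}\label{comparth}
Let $C$ be saturated, and let $X=\Spa(A,A^+)$ be a non-empty affinoid perfectoid space of countable type with $d=\dimtrg X<\infty$. Then for every prime $\ell\neq p$
$$\dim|X|=\dim\calM(A)=d,\qquad\cd_\ell X=2d.$$
\end{theor}
\begin{proof}
Assume that $C$ has characteristic $p$, so that perfectoid polydiscs have the same spectra and \'etale sites as ordinary ones. Take $D$, $\pi$, $s$ and $f$ from Theorem~\ref{sectionth}, and let $G$ be the group of the torsor.

{\it Krull dimension.} A chain of $e$ proper specializations of a rank one point $x$ gives a valuation of rank at least $e$ on $\wt{\calH(x)}$ which is trivial on $\wt C$. So $e\le\delta(\calH(x)/C)\le d$. Conversely, $D$ contains a point with a chain of $d$ proper generalizations. This point lies in the image of $f$, because $\pi$ is surjective. Maps of analytic adic spaces are generalizing, so the chain lifts to $X$.

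{\it Covering dimension.} The Berkovich polydisc has dimension $d$ \cite[Theorem~3.2.6]{Ber}. Set $Y=\calM(\calO(\wt D))$. By \S\ref{lightsec}, $\dim Y\le\dim\calM(A)\le d$, and it remains to show that $\dim Y\ge d$. Let $\rho$ be the radius of $D$. The Gauss points around its center with polyradii in $[\rho/2,\rho]^d$ form a cube $Q$. Let $Y_Q$ and $Y_{\partial Q}$ be the preimages of $Q$ and $\partial Q$ in $Y$, and let $q\colon Y_Q\to Q=Y_Q/G$ be the projection. Its fibers are profinite, so $R^iq_*\QQ=0$ for $i>0$. Averaging over $G$ splits the map $\QQ\to q_*\QQ$. Hence $H^d(Q,\partial Q;\QQ)\neq 0$ embeds in $H^d(Y_Q,Y_{\partial Q};\QQ)$, and $\dim Y\ge\dim Y_Q\ge d$.

{\it Cohomological dimension.} By \cite[Propositions~21.11 and~21.16]{ECD} we have $\cd_\ell X\le\dim|X|+\dimtrg X=2d$. For the lower bound, let $j\colon U\to D$ be the inclusion of an open polydisc of smaller radius and set $\mathcal{F}=j_!\FF_\ell$. Then $H^{2d}(D,\mathcal{F})=H^{2d}_c(U,\FF_\ell)$, which is non-zero by Poincar\'e duality \cite{Hub}. The group $H^{2d}(\wt D,\pi^*\mathcal{F})$ is the colimit of the corresponding groups of the finite \'etale subcovers \cite[Proposition~14.9]{ECD}. Their degrees are powers of $p$, so the trace shows that $H^{2d}(D,\mathcal{F})$ embeds in this colimit. Finally, $s$ is quasi-compact, separated and quasi-pro-\'etale, so $s_*$ is exact \cite[Remark~21.14]{ECD}. Therefore
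$$H^{2d}(X,s_*\pi^*\mathcal{F})=H^{2d}(\wt D,\pi^*\mathcal{F})\neq 0.\qedhere$$
\end{proof}

\subsection{Zariski closed subsets}

\subsubsection{The identity principle}
Points of maximal transcendence degree behave like generic points.

\begin{lem}\label{idlem}
Let $K$ be a perfectoid field of characteristic $p$, and let $x\in\calM(R_n)$ satisfy $\trc(\calH(x)/K)=n$. Then no non-zero $g\in R_n$ vanishes at $x$.
\end{lem}
\begin{proof}
The values $t$ of the coordinates t.a. generate $\calH(x)$, so they are t.a. independent. Take $\phi$ from Lemma~\ref{pertlem} with $\rho\le 1$. Its domain contains $\calH(x)$, and $\phi(g(x))=g(t+u)$ by continuity. The map $g\mapsto g(t+u)$ is the composition of an extension of scalars, a translation of the unit ball, and the restriction to a smaller polydisc centered at $u=0$. Each of these is injective.
\end{proof}

\subsubsection{The dimension theorem}
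We can now answer the question of Fargues and Scholze.

\begin{theor}\label{zariskith}
Let $C$ be any algebraically closed perfectoid field, let $X\subseteq\BB^n$ be a non-empty Zariski closed subset, and let $d=\dimtrg X$.

(i) For every algebraically closed analytic extension $C'/C$ one has $\dimtrg X_{C'}=d$. If $C'$ is saturated, then $\dim|X_{C'}|=\dim\calM(\calO(X_{C'}))=\frac12\cd_\ell X_{C'}=d$ for all $\ell\neq p$.

(ii) The number $d$ is the smallest one for which there is a quasi-pro-\'etale map $X\to\BB^d$. In particular, $d=0$ if and only if $X$ is a profinite set of $C$-points.

(iii) One has $d\le n$, with equality if and only if $X=\BB^n$.

(iv) If $X$ is the zero locus of $r$ functions, then $d\ge n-r$.

(v) If $X'\subseteq\BB^{n'}$ is non-empty and Zariski closed, then $\dimtrg(X\times X')=d+\dimtrg X'$.
\end{theor}
\begin{proof}
The algebra $\calO(X)$ is a quotient of $R_n$, so it is of countable type and $d\le n$. Now (i) follows from Theorems~\ref{bcth} and~\ref{comparth}, and (ii) follows from Corollary~\ref{normcor}. Claim (iii) follows by tilting from Lemma~\ref{idlem}, since the Gauss point of $\BB^n$ has $\delta=n$.

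(iv) Let $g_1,\dots,g_r$ be the functions, and assume that $r<n$. By (i) we can enlarge $C$ so that $X$ has a $C$-point $z$. Choose $g_i^{(m)}\in C[T^{1/p^m}]$ converging to $g_i$ as $m\to\infty$. Subtracting constants, we can assume that they vanish at $z$. By Krull's theorem the non-zero affinoid algebra $B_m=C\{T^{1/p^m}\}/(g^{(m)})$ has dimension at least $n-r$. Its reduction has the same dimension and is finite over $\wt C[T^{1/p^m}]$ \cite[\S6.3]{BGR}. So modulo some minimal prime of $\wt B_m$, some $n-r$ of the $\wt T_i$ are algebraically independent. The reduction map is surjective \cite[Proposition~2.4.4]{Ber}, hence there is a point of $\calM(B_m)$ at which these coordinates induce the Gauss valuation. Lift it to $x_m\in\calM(R_n)$.

Pass to a subsequence on which the set of coordinates is constant, and let $x$ be a cluster point of the $x_m$. Since $|g_i(x_m)|\le\|g_i-g_i^{(m)}\|$, the point $x$ lies in $X$. The chosen coordinates still induce the Gauss valuation at $x$, so $d\ge\delta(\calH(x)/C)\ge n-r$.

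(v) Each residue field of the product is a completed compositum of residue fields of the factors, which gives one inequality. For the other, we can assume by (i) that $C$ is saturated. By Theorem~\ref{sectionth}, the image of $f\times f'$ contains a polydisc $D\times D'$ of dimension $d+\dimtrg X'$. Any point over its Gauss point has at least this value of $\delta$.
\end{proof}

\section{Quotient fields}\label{quotsec}

\subsection{The classification}

\subsubsection{Fields as Zariski closed subsets}
The quotient of $R_n$ by a maximal ideal is a perfectoid field, see \cite[Theorem~4.2]{Ked} and \cite{DG}. Normalization tells us which fields occur.

\begin{theor}\label{quotth}
Let $L/K$ be an extension of perfectoid fields and $n\ge 1$. There is a continuous surjective $K$-homomorphism $R_n\to L$ if and only if $L$ is of countable type over $K$ and $\trc(L/K)\le n-1$.
\end{theor}
\begin{proof}
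We can assume that $K$ has characteristic $p$. A quotient of $R_n$ is of countable type. The kernel is non-zero because $R_n$ is not a field, so $\trc(L/K)\le n-1$ by Lemma~\ref{idlem}.

Conversely, Theorem~\ref{noetherth} gives t.a. generators $f_1,\dots,f_{n-1}\in L^\circ$ of $L/K$. Let $F$ be the perfect closure of $K(f)$. By the Ax--Sen--Tate theorem \cite{Ax}, $L$ is the completion of an algebraic extension of $\wh F$. By Krasner's lemma, the elements of $L$ algebraic over $F$ are therefore dense.

Choose a countable topological basis $(e_j)$ of $L$ over $K$ with $|e_j|\le 1$. Choose $M$ such that every $a=\sum_jc_je_j$ satisfies $\max_j|c_j|\le M|a|$. Let $G_j$ be the set of $y\in L^\circ$ for which there is $P\in R_n$ with
$$\|P\|\le 2,\qquad|P(f,y)-e_j|<\frac1{2M}.$$
This set is open, and we claim that it is dense. Let $V\subseteq L^\circ$ be a non-empty open set, and choose $y_0\in V$ algebraic over $F$. Since $F$ is perfect, $y_0$ is a simple root of $Q(f,T_n)$ for some $Q\in K[T_1^{1/p^\infty},\dots,T_{n-1}^{1/p^\infty}][T_n]$. By Hensel's lemma, $Q(f,V)$ contains $\eta L^\circ$ for some $\eta\in K^\times$. Choose $m$ so large that $P=(Q/\eta)^{1/p^m}$ has norm at most $2$, and then choose $y\in V$ with $Q(f,y)=\eta e_j^{p^m}$. We get $P(f,y)=e_j$, so $y\in G_j$.

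By Baire's theorem there is $y\in\bigcap_jG_j$. Taking linear combinations, for every $a\in L$ we find $P\in R_n$ with $\|P\|\le 2M|a|$ and $|P(f,y)-a|\le|a|/2$. Iterating this, we see that $P\mapsto P(f,y)$ is surjective.
\end{proof}

\subsection{Sharpness of the dimension theorem}

\subsubsection{The Nullstellensatz}
The classification shows that saturation is the exact hypothesis both in Theorem~\ref{comparth} and in the Nullstellensatz.

\begin{cor}\label{nullcor}
Let $C$ be an algebraically closed perfectoid field. Every quotient field of $R_1$ equals $C$. For $n\ge 2$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] $C$ is saturated.
\item[(2)] $\dim\calM(\calO(X))=\dimtrg X$ for all non-empty Zariski closed $X\subseteq\BB^n$.
\item[(3)] Every quotient field of $R_n$ equals $C$.
\end{itemize}
\end{cor}
\begin{proof}
The claim about $R_1$ is the case $n=1$ of Theorem~\ref{quotth}. Condition (1) implies (2) by Theorem~\ref{comparth}. A quotient field $L$ has a one-point Berkovich spectrum, so (2) gives $\trc(L/C)=0$, that is, $L=C$.

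Assume that $C$ is not saturated. We claim that the ordinary unit disc has a point $x$, not of type 1, with $\calH(x)$ of countable type. If $C$ is not spherically complete, take a point of type 4; then $C[T]$ is dense in $\calH(x)$. If $|C^\times|\neq\RR_{>0}$, take a point of type 3 centered at $0$; then $C[T^{\pm1}]$ is dense. If $\wt C$ is countable, take the Gauss point; then $T$ and the elements $(T-c)^{-1}$, with one $c$ in each residue class, generate a dense subalgebra. Lift $x$ to $\calM(R_1)$ and let $L$ be the residue field of the lift. It is perfectoid, and it is the completed union of a sequence of finite extensions of $\calH(x)$. So $L$ is of countable type and $\trc(L/C)=1$. By Theorem~\ref{quotth}, (3) fails.
\end{proof}

\begin{rem}\label{fiberrem}
Concatenating generators shows that $\dimtrg X\le\dimtrg Y+\dimtrg h$ for any map $h\colon X\to Y$. This can be strict even if $h$ is surjective and all its geometric fibers have the same dimension. Let $C$ be the completed algebraic closure of $\FF_p((\varpi))$, and let $L=\wh{C(t)^a}$ with $0<|t|\notin|C^\times|$. There is an algebraically closed analytic field $E$ with $C\subsetneq E\subsetneq L$, see \cite[\S3.1]{small}; this phenomenon was discovered by Matignon and Reversat \cite{MR}. The fields $E$ and $L$ are separable, have residue field $\wt C$, and satisfy $\trc(E/C)=\trc(L/C)=\trc(L/E)=1$. By Theorem~\ref{quotth}, $\Spa(L,L^\circ)\to\Spa(E,E^\circ)$ is a surjection between one-dimensional Zariski closed subsets of $\BB^2$, and all its geometric fibers are one-dimensional. By Theorem~\ref{bcth} this stays true over a saturated extension of $C$, where the four notions of dimension agree.
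\end{rem}

\subsection{Further questions}
Our arguments leave open how far normalization and the embedding of fields in balls extend.

\begin{question}
(i) Is every affinoid perfectoid algebra of countable type and finite transcendence dimension a quotient of some $R_n$? Theorem~\ref{quotth} shows this for fields.

(ii) Does Theorem~\ref{noetherth} hold over locally compact fields, possibly with more than $d$ functions?
\end{question}

\begin{thebibliography}{ABLRS}

\bibitem[ABLRS]{ABLRS} J. Ansch\"utz, G. Bosco, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem[Ax]{Ax} J. Ax, \emph{Zeros of polynomials over local fields -- the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

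\bibitem[BFH+]{BFH} C. Birkbeck, T. Feng, D. Hansen, S. Hong, Q. Li, A. Wang and L. Ye, \emph{Extensions of vector bundles on the Fargues--Fontaine curve}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[DG]{DG} D. Dine and J. J. Garzella, \emph{Abhyankar valuations, Pr\"ufer-Manis valuations, and perfectoid Tate algebras}, arXiv:2510.22678.

\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gar]{Gar} J. J. Garzella, \emph{The perfectoid Tate algebra has uncountable Krull dimension}, preprint.

\bibitem[Gle]{Gle} I. Gleason, \emph{Perfectoid Nullstellensatz: results and counterexamples}, arXiv:2212.01901.

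\bibitem[Hub]{Hub} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton Univ. Press, 1941.

\bibitem[Ked]{Ked} K. S. Kedlaya, \emph{On commutative nonarchimedean Banach fields}, Doc. Math. \textbf{23} (2018), 171--188.

\bibitem[MR]{MR} M. Matignon and M. Reversat, \emph{Sous-corps ferm\'es d'un corps valu\'e}, J. Algebra \textbf{90} (1984), 491--515.

\bibitem[Poi]{Poi} J. Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math. France \textbf{141} (2013), 267--297.

\bibitem[Sch]{ECD} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Tem21]{topdeg} M. Temkin, \emph{Topological transcendence degree}, J. Algebra \textbf{568} (2021), 35--60.

\bibitem[Tem25]{small} M. Temkin, \emph{Small extensions of analytic fields}, arXiv preprint, March 2025.

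\end{thebibliography}

\end{document}
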